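\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf HOW STRONG CAN WORMHOLES MAKE GRAVITY?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
If two particles are the mouths of wormholes, a surface-to-surface force law can be derived from the unmodified field equation. Let the mouths have total mass $M$, center separation $r$ and surface separation $d$. I prove that the greatest attraction, over all interior geometries, topologies and mass distributions, is asymptotic to $GM^2\ln(r/d)/2d^2$ as $d/r\to0$. A single interior attains it over any prescribed range of small gaps. For equal masses it exceeds the law postulated by Goradia by the factor $2\ln(r/d)$. The upper bound is explicit at every separation, and it extends to negative masses and to static axisymmetric general relativity. For nucleons at least one Planck length apart it limits the potential well to $10^{-7}$~eV, so no wormhole of this kind can supply the nuclear force.
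\end{abstract}

\section{Introduction}
Gravity between nucleons is some forty orders of magnitude weaker than the nuclear force. Goradia~\cite{goradia} proposed to make up the difference by using the distance between surfaces in Newton's law, and suggested that wormholes inside the particles might justify this. No field equation was solved there. That leaves two questions: what force can a wormhole actually produce, and can that force bind a nucleus? I answer both for static fields, with no restriction on the shape or topology of the wormhole. The force can exceed the proposed one, but it cannot bind the deuteron.

\section{Optimal Modification of the Inverse Square Law}
Consider two nucleons of mass $m$ and diameter $D=1$~fm, with surface separation $d$ and center separation $r=D+d$. Newton's force is $F_N=Gm^2/r^2$, and the force proposed in~\cite{goradia} is $F_P=Gm^2/d^2$. At the Planck length, taken there as $L=10^{-20}$~fm, their ratio is $10^{40}$. In flat space $F_P$ is the most that positive masses confined to the two balls can give. It is approached when they sit at the facing poles. Anything more must come from geometry.

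To allow any geometry, write $x=(y,z)$ with $y\in\mathbb R^2$ and $\rho=|y|$. Remove from flat space two balls of diameter $D=2a$ centered on the axis at $z=\pm r/2$, and call what remains $\Omega$. To the two boundary spheres, the \emph{mouths}, attach a compact Riemannian three-manifold $W$ so that the whole space is connected. The \emph{interior} $W$ may be a tunnel joining the mouths or a separate piece for each, with any number of handles.

The mass distribution $\mu$ is a bounded density in $W$, possibly with a bounded surface layer on the mouths. Since wormholes call for exotic matter, $\mu$ may take either sign. Let $M_+$ and $M_-$ be the totals of its positive and negative parts, and put
\[
M=(M_+^2+M_-^2)^{1/2},\qquad \Lambda=\ln(r/d).
\]
When there is no negative mass, $M$ is the total mass. The potential is $-Gu$, where $u$ solves Poisson's equation $-\Delta u=4\pi\mu$ on the whole space and vanishes at infinity. The attraction is the gravitational stress across a plane between the mouths:
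\begin{equation}\label{F}
F=\frac{G}{8\pi}\int_{z=z_0}\bigl(|\nabla_yu|^2-u_z^2\bigr)\,\dd^2y,\qquad |z_0|<d/2 .
\end{equation}

\begin{theorem}\label{main}
\textup{(a)} For every interior, every mass distribution and every $d>0$,
\begin{equation}\label{upper}
|F|\le\frac{GM^2}{2d^2}\bigl(\sqrt\Lambda+11\bigr)^2 .
\end{equation}
\textup{(b)} Fix any topology for $W$, any $M>0$ and any $L\in(0,D/8]$. There are a smooth metric on $W$ and a positive distribution with mass $M/2$ on each mouth, both independent of $d$, for which
\begin{equation}\label{lower}
\Bigl|F-\frac{GM^2}{2d^2}\Lambda\Bigr|\le C\,\frac{GM^2}{d^2}\sqrt\Lambda\qquad(L\le d\le D/8).
\end{equation}
Here and below $C$ denotes an absolute constant.
\end{theorem}

For $M=2m$ the strongest possible law is therefore
\begin{equation}\label{law}
F_{\max}=\frac{2Gm^2}{d^2}\,\ln\frac rd\;\bigl[1+O(\Lambda^{-1/2})\bigr].
\end{equation}
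The mechanism is that a narrow throat admits almost no field lines. The field of a mass on the lip of a mouth is squeezed into the gap and spreads there in two dimensions, out to the radius $\sqrt{rd}$.

This requires the particles to point at each other. Spherical particles, as pictured in~\cite{goradia}, cannot produce a $1/d^2$ law at all. Let $V(d)=-\int_d^\infty F$ be the potential energy.

\begin{theorem}\label{iso}
Let $W$ and $\mu$ be independent of $d$. Suppose they are invariant under an action of the rotation group that turns each mouth about its center, and under an isometry exchanging the mouths. If the net mass is $M_+-M_-=2m$, then, however large $M_\pm$ may be,
\[
|F|\le\frac{Gm^2}{Dd},\qquad |V|\le\frac{4Gm^2}{D}.
\]
\end{theorem}

The bound \eqref{upper} does not depend on the field being weak. Consider a static, axisymmetric, asymptotically flat solution of Einstein's equations on $\Omega\cup W$, without horizons:
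\begin{equation}\label{weyl}
\dd s^2=-e^{2\psi}c^2\dd t^2+e^{-2\psi}k,\qquad
k=e^{2\gamma}(\dd\rho^2+\dd z^2)+\rho^2\dd\phi^2\ \text{ on }\Omega .
\end{equation}
The matter in $W$ is arbitrary. The region $\Omega$ is empty except for the usual strut on the axis that holds the mouths apart. Now $D$ and $d$ are measured in the Weyl coordinates $(\rho,z)$.

\begin{theorem}\label{gr}
Let $\mu$ be the active mass, with density $e^{\psi}(\varrho+\sum_i p_i/c^2)$ per unit proper volume, where $\varrho c^2$ is the energy density and the $p_i$ are the principal pressures. The force on the strut is $(c^4/4G)(e^{4GF/c^4}-1)$, where $F$ satisfies \eqref{upper}.
\end{theorem}

Earlier calculations treat particular geometries. Brill and Lindquist~\cite{brill} found the interaction energy of Einstein--Rosen bridges. Kirillov and Savelova~\cite{kirillov} used images to find the modification of Newton's law when two spheres are glued directly together, which is the setting closest to this one. Spherical throats are treated in~\cite{lemos,krasnikov}. Shirokov and Nachevsky~\cite{shirokov} recently obtained numerically the force between two Ellis--Bronnikov throats, where a scalar field outside the mouths dominates.

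There is also an electrostatic literature on nearly touching spheres. It covers the force between conductors~\cite{lekner}, dielectric spheres with uneven surface charge~\cite{filippov}, and a dipole between conductors~\cite{kang}. Sharp gradient estimates are known for insulators~\cite{dong} and, recently, uniformly in the constant conductivities of the two spheres~\cite{sharp}. The logarithmic field of a charge in a thin layer is familiar from Keldysh's work~\cite{keldysh}. These results concern homogeneous bodies. What is new here, to my knowledge, is a force bound that holds for all interiors at once, together with its optimal leading constant.

\section{Wormhole Connection}
The proofs use three classical tools: Stampacchia's truncation~\cite{stampacchia}, Thomson's principle of trial flows~\cite{polya}, and the method of images.

For a region $A$ write $E_A(v,v')=(4\pi)^{-1}\int_A\nabla v\cdot\nabla v'$ and $E_A(v)=E_A(v,v)$. Without a subscript, $A$ is the whole space. Test functions belong to the completion, in this energy, of the Lipschitz functions of bounded support. Poisson's equation reads
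\begin{equation}\label{weak}
E(u,v)=\int v\,\dd\mu\quad\text{for all }v .
\end{equation}
Since $u$ is harmonic in $\Omega$ and decays, \eqref{F} does not depend on $z_0$. Averaging over the slab $S_w=\{|z|<w/2\}$, with $0<w\le d$, gives
\begin{equation}\label{slab}
F=\frac{G}{8\pi w}\int_{S_w}\bigl(|\nabla_yu|^2-u_z^2\bigr),\qquad |F|\le\frac{G}{2w}E_{S_w}(u).
\end{equation}

When $W$ and $\mu$ are held fixed, $F$ is the whole force, including any effect of flux through the wormhole. Indeed, the total energy is
\[
U=-\tfrac G2E(u)=-\tfrac G2\max_v\Bigl[2\int v\,\dd\mu-E(v)\Bigr].
\]
Changing $d$ to $\lambda d$ amounts to stretching $S_d$. This multiplies the $|\nabla_yv|^2$ part of its energy by $\lambda$ and the $v_z^2$ part by $1/\lambda$. Differentiating at $\lambda=1$ and comparing with \eqref{slab} gives $U'(d)=F$.

\subsection{The upper bound}
Only one fact about the interior is needed.

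\begin{lemma}\label{trunc}
For $T\ge0$, the function $u_T=\min(\max(u,0),T)$ satisfies $E_\Omega(u_T)\le M_+T$.
\end{lemma}
\begin{proof}
By \eqref{weak}, $E_\Omega(u_T)\le E(u_T)=E(u,u_T)=\int u_T\,\dd\mu\le M_+T$.
\end{proof}

The next lemma concerns the flat region alone. Put $b=\sqrt{rd}$, so that $b>d$ and $\Lambda=2\ln(b/d)$. Given $y_0\in\mathbb R^2$, let $q=|y-y_0|$, and let $\av v_b$ be the mean of $v$ on the cylindrical wall $\{q=b,\ |z|<d/2\}$.

\begin{lemma}\label{res}
Let $\sigma$ be a sphere of radius $t$ contained in $S_d$, with center $x_0=(y_0,z_0)$, and let $\av v_\sigma$ be the mean of $v$ on it. Then
\begin{align}
\av v_b^2&\le\frac3d\,E_\Omega(v),\label{outer}\\
(\av v_\sigma-\av v_b)^2&\le\Bigl(\frac\Lambda d+\frac3{2t}\Bigr)E_\Omega(v).\label{inner}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{outer}, set $\kappa=d/b<1$ and define
\[
h(y)=\kappa\min\{q,\max(b,\rho)\}\qquad(q\ge b).
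\]
Then $h=d$ on $q=b$, and $|\nabla h|\le\kappa$. Also $h\le d+\rho^2/a$, because $\kappa\rho\le2\rho\sqrt{d/a}\le d+\rho^2/a$. The balls lie in $2|z|\ge d+\rho^2/a$, so the region $\{q>b,\ |z|<h/2\}$ is contained in $\Omega$. On that region take the flow
\[
J=\Bigl(\frac jh,\ \frac{z\,j\cdot\nabla h}{h^2}\Bigr),\qquad j=\frac{y-y_0}{2\pi q^2}.
\]
It is divergence free and tangent to the surfaces $z=\pm h/2$. It enters uniformly through the wall with unit flux. Hence $\av v_b=-\int J\cdot\nabla v$, and $\av v_b^2\le4\pi\bigl(\int|J|^2\bigr)E_\Omega(v)$. Integrating over $z$ and applying H\"older's inequality,
\[
4\pi\!\int|J|^2\le\frac{13}{12\pi}\int_{q>b}\frac{\dd^2y}{q^2h}
\le\frac{13}{12\pi}\Bigl(\int_{q>b}\frac{\dd^2y}{q^3}\Bigr)^{2/3}\Bigl(\int_{q>b}\frac{\dd^2y}{h^3}\Bigr)^{1/3}.
\]
The first integral on the right is $2\pi/b$. Since $(\kappa/h)^3\le q^{-3}+\max(b,\rho)^{-3}$, the second is at most $5\pi/(b\kappa^3)$. The right side is thus at most $(13/12)\,20^{1/3}/d<3/d$.

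For \eqref{inner}, use the height $\zeta=z+d/2\in(0,d)$. Reflection in the two faces of the slab gives image points $x_n^\pm$ at heights $\pm\zeta_0+2nd$, with $x_0^+=x_0$. The potential of a unit mass spread on $\sigma$, with zero normal derivative on the faces, is
\[
g(x)=\lim_{N\to\infty}\Bigl[\sum_{|n|\le N}\sum_\pm\frac1{\max(t,|x-x_n^\pm|)}-\frac2d\ln(4Nd)\Bigr].
\]
For $q\ge t$, the mean over $\zeta$ of the double sum is $d^{-1}\int(q^2+(\zeta-\zeta_0)^2)^{-1/2}\dd\zeta$, taken over $|\zeta|<(2N+1)d$. The mean of $g$ is therefore $-(2/d)\ln q$. Its other cosine modes in $\zeta$ decay exponentially with $q$.

Put $\varphi=g+(2/d)\ln\max(q,b)$. This function decays exponentially and has $\av\varphi_b=0$. Its sources are a unit mass on $\sigma$ and a negative unit mass on the wall, so
\[
\av v_\sigma-\av v_b=E_{S_d}(\varphi,v),\qquad E_{S_d}(\varphi)=\av g_\sigma+\frac2d\ln b .
\]
We evaluate $\av g_\sigma$ by the mean value property. The source itself contributes $1/t$. The images $x_0^-$ and $x_1^-$ contribute $1/(2\zeta_0)+1/(2d-2\zeta_0)\le1/(2t)+1/d$. The remaining images in each of the two families contribute at most $d^{-1}\sum_{n=1}^N1/n$. With Euler's constant $\gamma_E$, this gives
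\[
E_{S_d}(\varphi)\le\frac3{2t}+\frac2d\ln\frac bd+\frac{1+2\gamma_E-2\ln4}{d}\le\frac3{2t}+\frac\Lambda d .
\]
The Cauchy--Schwarz inequality now yields \eqref{inner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By Lemma~\ref{res}, $\av v_\sigma^2\le R(t)E_\Omega(v)$, where
\[
R(t)=\Bigl(\sqrt{\Lambda/d+3/(2t)}+\sqrt{3/d}\Bigr)^2 .
\]
For $0<s<d/2$, let $T(s)$ be the supremum of $\max(u,0)$ on $|z|\le d/2-s$. It is finite, because $u$ is continuous there and vanishes at infinity. Take $x_0$ in that set and $t<s$, and put $T'=T(s-t)$. On the sphere $\sigma$ of radius $t$ about $x_0$ we have $u\le u_{T'}$. The mean value property and Lemma~\ref{trunc} give
\[
u(x_0)\le\av{u_{T'}}_\sigma\le\sqrt{R(t)M_+T'} .
\]
It follows that
\[
T(s)\le\tfrac12M_+R(t)+\tfrac12T(s-t).
\]
Iterate this with the radii $t_n=0.41\,s\,2^{-n/2}$, $n\ge1$. They satisfy $\sum t_n<0.99\,s$ and $\sum2^{-n}\,3/(2t_n)<9/s$. The remainder after $n$ steps is at most $2^{-n}T(s/100)$, which tends to zero. By concavity of the square root,
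\[
T(s)\le M_+\sum_{n\ge1}2^{-n}R(t_n)\le M_+K,\qquad K=\Bigl(\sqrt{\Lambda/d+9/s}+\sqrt{3/d}\Bigr)^2 .
\]
The same argument applies to $-u$, so $-M_-K\le u\le M_+K$ on $S_{d-2s}$. Applying Lemma~\ref{trunc} once more, to $u$ and to $-u$, gives $E_{S_{d-2s}}(u)\le M^2K$. With $s=\epsilon d/2$, \eqref{slab} becomes
\[
|F|\le\frac{GM^2}{2d^2}\,\frac{\bigl(\sqrt{\Lambda+18/\epsilon}+\sqrt3\bigr)^2}{1-\epsilon}.
\]
Write $\xi=\sqrt\Lambda$ and $p=\sqrt{18}$, and choose $\epsilon=p/(\xi+2p)\le1/2$. Then
\[
\Lambda+18/\epsilon=\xi^2+p\xi+2p^2\le(\xi+p)(\xi+2p)=(1-\epsilon)(\xi+2p)^2 .
\]
The last fraction in the bound is thus at most $(\xi+2\sqrt{18}+\sqrt6)^2<(\xi+11)^2$.
\end{proof}

\subsection{A wormhole that attains the bound}
\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $\mu$ be a smooth nonnegative surface density, with mass $M/2$ within distance $L/8$ of each facing pole $(0,\pm d/2)$. Suppose first that no flux enters the interior. The potential $u_*$ then solves the Neumann problem $E_\Omega(u_*,v)=\int v\,\dd\mu$.

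\emph{Step 1: a comparison field.} Since $d\le a/4$, we have $r\le9a/4$ and $b\le3a/4$. Let $P=\Omega\cap\{\rho<b,\ |z|<r/2\}$, and define
\[
u_0=\frac{2M}d\ln\frac b{\max(\rho,d)}\ \text{ on }P,\qquad u_0=0\ \text{ elsewhere in }\Omega .
\]
Take $y_0=0$, and let $\av v_d$ be the mean on the wall $\{\rho=d,\ |z|<d/2\}$. Radial integration gives $E_{S_d}(u_0,v)=M(\av v_d-\av v_b)$. The part of $P$ outside $S_d$ has total thickness at most $2\rho^2/a$, so
\[
E_{P\setminus S_d}(u_0)\le\frac{2M^2b^2}{ad^2}\le\frac{9M^2}{2d}.
\]
Together with \eqref{outer}, these facts give, for every $v$,
\begin{equation}\label{resid}
|E_\Omega(u_*-u_0,v)|\le\Bigl|\int v\,\dd\mu-M\av v_d\Bigr|+CM\sqrt{E_\Omega(v)/d}.
\end{equation}

\emph{Step 2: the error in the middle of the gap.} Put $S'=S_{d/2}$ and $\eta^2=E_{S'}(u_*-u_0)$. Let $v$ be the solution of
\[
E_\Omega(v,v')=E_{S'}(u_*-u_0,v')\quad\text{for all }v'.
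\]
Then $E_\Omega(v)\le\eta^2$ and $E_\Omega(u_*-u_0,v)=\eta^2$. Within distance $d/4$ of either pole, $v$ is harmonic and has zero normal derivative on the mouth.

Let $Q=\Omega\cap\{\rho<2d,\ |z|<r/2\}$, and let $v_Q$ be the mean of $v$ on $Q$. In units of $d$, this region lies between two graphs over a disc of radius $2$. The graphs are at least one unit apart, and their heights and derivatives are bounded uniformly for $d\le a/4$. The Poincar\'e inequality, the trace inequality and the local maximum estimate for the Neumann problem therefore hold there with absolute constants. The support of $\mu$ is within $d/8$ of the poles, so scaling back gives
\[
\sup_{\operatorname{supp}\mu}|v-v_Q|+|\av v_d-v_Q|\le C\sqrt{E_\Omega(v)/d}.
\]
Now \eqref{resid} reads $\eta^2\le CM\eta/\sqrt d$. Hence $\eta\le CM/\sqrt d$.

\emph{Step 3: a smooth interior.} Choose any metric $g_0$ on $W$ that joins the flat exterior smoothly. Replace it by $f^2g_0$, where $f$ is smooth, $0<f\le1$, and $f=1$ near the mouths. In three dimensions this multiplies the integrand of $E_W$ by $f$.

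By elliptic regularity, $u_*$ is smooth up to the mouths, uniformly for $d$ in the compact interval $[L,D/8]$. Extend it into $W$ with $|\nabla u_*|_{g_0}\le B$, where $B$ does not depend on $d$ or $f$. The true potential satisfies $E(u-u_*,v)=-E_W(u_*,v)$. Taking $v=u-u_*$ gives
\[
E(u-u_*)\le E_W(u_*)\le\frac{B^2}{4\pi}\int_Wf\,\dd V_{g_0}.
\]
Fix $f$ so small outside a thin collar that the right side is below $M^2/D$. Then $E_{S'}(u-u_0)\le CM^2/d$ for all $d\in[L,D/8]$.

\emph{Step 4: the force.} In $S'$ the field $u_0$ is independent of $z$, and $E_{S'}(u_0)=M^2\Lambda/2d$. Substituting $u=u_0+(u-u_0)$ in \eqref{slab}, with $w=d/2$, gives
\[
\Bigl|F-\frac{GM^2\Lambda}{2d^2}\Bigr|\le\frac Gd\Bigl(2\sqrt{E_{S'}(u_0)\,E_{S'}(u-u_0)}+E_{S'}(u-u_0)\Bigr).
\]
Since $\Lambda\ge\ln9>1$, this proves \eqref{lower}.
\end{proof}

This construction shows that \eqref{upper} cannot be improved at leading order in Newtonian gravity. I do not claim that the interior is stable or that known matter can support it.

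\subsection{Spherical particles}
\begin{proof}[Proof of Theorem~\ref{iso}]
Let $u_W$ solve Poisson's equation in $W$ with zero boundary values, and extend it by zero. The functional $v\mapsto\int v\,\dd\mu-E_W(u_W,v)$ depends only on the values of $v$ on the mouths. By symmetry it is a multiple of $\av v_++\av v_-$, the sum of the means over the two mouths. Taking $v=1$ on $W$ shows that the multiple is $m$. Hence $\tilde u=u-u_W$ satisfies
\begin{equation}\label{isoeq}
E(\tilde u,v)=m(\av v_++\av v_-),\qquad E(u)=E(u_W)+E(\tilde u),
\end{equation}
and $E(u_W)$ does not depend on $d$.

Let $E_\pm$ be the energy in $\Omega\cap\{\pm z>d/2\}$. The upper region is swept out by spheres tangent at the pole,
\[
x=(0,d/2)+t(\omega+e_z),\qquad t>a,\quad|\omega|=1 .
\]
The volume element is $t^2(1+\omega_z)\,\dd t\,\dd\omega$, and $|\omega+e_z|^2=2(1+\omega_z)$. By the Cauchy--Schwarz inequality,
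\[
\av v_+^2=\Bigl(\frac1{4\pi}\iint(\omega+e_z)\cdot\nabla v\,\dd t\,\dd\omega\Bigr)^2\le E_+(v)\int_a^\infty\frac{2\,\dd t}{t^2}=\frac4DE_+(v).
\]
The same holds for the lower mouth. With every energy evaluated on $\tilde u$, \eqref{isoeq} gives
\[
E_{S_d}+E_++E_-\le E\le\frac{2m}{\sqrt D}\bigl(\sqrt{E_+}+\sqrt{E_-}\bigr).
\]
Since $2m\sqrt{E_\pm/D}-E_\pm\le m^2/D$, we get $E_{S_d}\le2m^2/D$. Then \eqref{slab} gives the bound on $F$. The same chain gives $0\le E(\tilde u)\le8m^2/D$. Thus $U$ stays in an interval of length $4Gm^2/D$ as $d$ varies, which bounds $V$.
\end{proof}

\subsection{General relativity}
\begin{proof}[Proof of Theorem~\ref{gr}]
Set $u=-c^2\psi/G$. For a static metric, the time-time Ricci equation is exactly $-\Delta_ku\,\dd V_k=4\pi\,\dd\mu$. The strut carries no active mass. Thus \eqref{weak} holds in the metric $k$.

For an axisymmetric function on $\Omega$, the factor $e^{2\gamma}$ cancels from the Dirichlet integral, which then equals its flat value. The truncations of $u$ are axisymmetric, so Lemma~\ref{trunc} holds with the flat energy $E_\Omega$. Moreover, $u$ is harmonic in the flat metric on $\Omega$. The proof of Theorem~\ref{main}(a) used only these two facts and the decay of $u$. The integral $F$ defined by \eqref{F} therefore obeys \eqref{upper}.

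Now integrate the vacuum equation $\gamma_\rho=\rho(\psi_\rho^2-\psi_z^2)$ along $z=0$, from the axis to infinity, where $\gamma=0$. The value on the strut is $\gamma_0=-4GF/c^4$. The force on a strut is $(c^4/4G)(e^{-\gamma_0}-1)$~\cite{weinstein,letelier}, and the claim follows.
\end{proof}

\section{Prediction}
Return to nucleons with no negative mass, so that $M=2m$. Take $mc^2=939$~MeV and $\alpha_G=Gm^2/\hbar c=5.9\times10^{-39}$. At $d=L$ we have $\Lambda\approx46.05$. The leading term of \eqref{law} is $92F_P$, and the rigorous ceiling \eqref{upper} is $633F_P$. Even at the ceiling $4GF/c^4<10^{-34}$, so the correction in Theorem~\ref{gr} is negligible.

\paragraph{Binding.} Because $\Lambda$ decreases with $d$, integrating \eqref{upper} gives
\begin{equation}\label{depth}
|V(d)|\le\frac{GM^2}{2d}\bigl(\sqrt\Lambda+11\bigr)^2 .
\end{equation}
For $d\ge L$ this is below $8\times10^{-8}$~eV. A well cannot bind by more than its depth, so it misses the $2.22$~MeV of the deuteron by over thirteen orders of magnitude. The bound decreases with $D$. It therefore also covers the variant in~\cite{goradia} where the nucleons overlap and each gravitates through one Planck-size mouth. With negative masses allowed, \eqref{depth} could reach the deuteron energy only for $M>10^7m$. For spherical particles Theorem~\ref{iso} excludes that possibility too.

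Removing the Planck cutoff does not help if the mouths are impenetrable. Using $\Lambda\le D/d$ in \eqref{depth} gives, for all $d>0$,
\[
V\ge-\frac{4Gm^2D}{d^2}-\frac{484\,Gm^2}{d}.
\]
Let $\chi$ be $r$ times the relative wave function, which vanishes at contact. Along each ray the Schr\"odinger kinetic energy is at least $(\hbar^2/m)\int|\chi'|^2$. By Hardy's inequality, $\int|\chi|^2/d^2\le4\int|\chi'|^2$. The first term of the potential thus cancels at most a fraction $\delta=16Gm^3D/\hbar^2<10^{-36}$ of the kinetic energy. What remains is the radial hydrogen problem, so the binding energy is at most
\[
\frac{(242\,\alpha_G)^2mc^2}{1-\delta}<2\times10^{-63}\ \text{eV}.
\]

\paragraph{Coupling constant.} In~\cite{goradia} the coupling is identified with the force ratio $C_s=F/F_N$ at $d=L$. Scattering responds instead to an integral of the potential. Define
\[
C_{\rm eff}=\frac1{Gm^2}\int_L^D|V(s)|\,\dd s .
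\]
At relative speed $v$, the variable phase equation~\cite{calogero} shows that the $S$-wave phase shift changes by at most $2|V|/\hbar v$ per unit distance. The phase accumulated over $L<d<D$ is therefore at most $2C_{\rm eff}\,\alpha_Gc/v$.

With $\ell=\ln(2D/L)$, we have $\Lambda\le\ln(2D/d)\le\ell$ on this range, and \eqref{depth} gives
\[
C_{\rm eff}\le2\int_0^{\ell}(\sqrt\lambda+11)^2\,\dd\lambda=\ell^2+\tfrac{88}3\ell^{3/2}+242\,\ell .
\]
For the interior of Theorem~\ref{main}(b), integrate \eqref{lower} up to $D/8$ and use \eqref{depth} beyond. This gives $V=-(2Gm^2/d)\,[\Lambda+O(\sqrt\Lambda)]$ on $[L,D/8]$, and so $C_{\rm eff}=\ell^2+O(\ell^{3/2})$. The leading term is again optimal. For nucleons the results are as follows.

\begin{center}
\begin{tabular}{lccc}
\hline
 & $C_s$ & $|V(L)|$ in eV & $C_{\rm eff}$\\
\hline
Newton's law & $1$ & $1.2\times10^{-30}$ & $0.69$\\
Any spherical interior & $\le1.1\times10^{20}$ & $\le5\times10^{-30}$ & $\le4$\\
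Law postulated in~\cite{goradia} & $10^{40}$ & $1.2\times10^{-10}$ & $46$\\
Any interior with $M=2m$ & $\le6.4\times10^{42}$ & $\le8\times10^{-8}$ & $\le2.3\times10^4$\\
\hline
\end{tabular}
\end{center}

\paragraph{Experiment.} For gaps of $1$~fm or more, \eqref{upper} gives $|F|<1200F_N$. Nuclear binding energies limit a Yukawa correction of range $1$~fm only to about $10^{35}$ times gravity~\cite{xu}; see~\cite{murata} for a current review of short-range tests. The search beyond $10$~fm suggested in~\cite{goradia} should therefore find no signal from this mechanism.

These conclusions concern static classical gravity between two mouths with empty space outside them. If the interior changes as the mouths move, \eqref{upper} still bounds the force across the gap, but it does not bound the work done in deforming the interior. Forces carried by other fields, and the effect of Euclidean wormholes on the constants of nature~\cite{coleman}, are separate questions.

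\section{Conclusion}
A surface-to-surface law requires no change in the field equation. A suitable wormhole produces one, stronger by a logarithm than the law previously postulated, and no interior does better at leading order. The large force acts over so short a distance that it does almost no work, and it cannot be the nuclear force. With $D$ the particle diameter in Planck lengths, the optimal values as $D\to\infty$ are $C_s\sim2D^2\ln D$ for the force at closest approach and only $C_{\rm eff}\sim(\ln D)^2$ for the coupling that controls scattering.

\end{document}
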